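# Over-the-air computation needs transmitter channel knowledge: converse theorems for all schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** When $K$ transmitters know their channels, computing a sum over the air beats sending all the data by a factor of order $K/\log K$. We show that this gain does not survive channel uncertainty, whatever encoders and decoder are used. For Rayleigh fading known only to the receiver, the computation capacity is at most twice the rate of decoding every message, for every $K$ and every signal-to-noise ratio. If the transmitters know their gains up to relative mean squared error $1/\kappa$, the capacity is $\min\{1,(\kappa+\log K)/K\}$ up to a logarithmic factor. We prove corresponding bounds for analog vector aggregation. Finally, we prove lower bounds on the communication cost defined by Frey, Bjelaković and Stańczak under arbitrary correlation in time, and identify a range in which their scheme is order-optimal among all schemes.

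## 1. The question and previous results

Suppose $K$ users share a wireless channel and the receiver wants the sum of their inputs. The baseline is *separation*: deliver every input, then add. With equal, known gains and signal-to-noise ratio $P$, separation has rate $K^{-1}\log(1+KP)$. Nazer and Gastpar [2, 3] showed that exploiting superposition achieves $\log(1/K+P)$. When fading is known to the transmitters, approximate capacity results are available [4], and a rate that does not vanish with $K$ is achievable [5].

Transmitter channel knowledge is expensive, so many schemes dispense with it [1, 6, 8, 9]. Frey, Bjelaković and Stańczak [1] define the *communication cost* of a function as the least number of channel uses with which any scheme attains accuracy $\varepsilon$ with failure probability $\delta$. They bound it from above by analysing energy detection. The underlying question is whether some scheme retains the scaling advantage of over-the-air computation without transmitter channel knowledge.

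To my knowledge, the best previous upper bound on the computation capacity in this setting is the cut-set bound $\mathbb E\log(1+P|h|^2)$. It does not decrease with $K$, and leaves a gap of order $K/\log K$. The other relevant negative results are of two kinds.

- **Results on particular schemes.** The sharpness theorem of [1] concerns its own estimator. Shmuel, Cohen and Gurewitz [7] show that lattice compute-and-forward degenerates as $K$ grows. Azimi-Abarghouyi [8] bounds the error of one family of occupancy encoders. Limits of particular computation schemes need not be fundamental [10].
- **Results on other models.** These include a converse for a two-user binary erasure channel [11], minimax estimation bounds without fading [12], and the collapse of broadcast degrees of freedom under channel uncertainty [13].

The converses below apply to all schemes. For Rayleigh fading they reduce the gap from order $K/\log K$ to $2$.

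## 2. Model and results

Logarithms are natural and $K\ge2$. The channel is

$$
Y_t=\sum_{k=1}^K h_{kt}X_{kt}+N_t,\qquad t=1,\dots,M. \tag{1}
$$

User $k$ holds $W_k$ and sends $X_k=x_k(W_k,\Omega)\in\mathbb C^M$, subject to $\mathbb E\|X_k\|^2\le MP$. The seed $\Omega$ is independent of the inputs and the channel, and is known to everyone. Encoders and decoder are arbitrary measurable maps, and there is no feedback. Converses in this model also apply to schemes with private randomness or peak power constraints.

In Theorems 1–3,

$$
h_{kt}=\mu+\sigma g_{kt},\qquad \mu^2+\sigma^2=1,\qquad \kappa=\mu^2/\sigma^2, \tag{2}
$$

where $\mu\ge0$, $\sigma>0$, and all $g_{kt},N_t$ are independent $\mathcal{CN}(0,1)$. Rayleigh fading is the case $\kappa=0$. Positive $\kappa$ describes Rician fading, or transmitters that equalize their gains up to a Gaussian error. **The receiver knows all the $h_{kt}$ unless we say otherwise.**

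Put $C_{\rm sum}=\mathbb E\log(1+P\sum_k|h_{k1}|^2)$ and

$$
C^*=\begin{cases}2C_{\rm sum},&\kappa=0,\\[2pt]
\log(1+KP)+(4\kappa+3\log K+7)\log\left(2+\dfrac{2KP}{1+\kappa}\right),&\kappa>0.\end{cases}
$$

### Exact computation

Fix a prime $q$. The $W_k$ are independent and uniform on $\mathbb F_q^n$, and the receiver wants $S=\sum_kW_k$. The *computation capacity* $C_{\rm comp}$ is the supremum of the rates $(n\log q)/M$ achievable with vanishing error probability as $M\to\infty$.

**Theorem 1.** For all $K,P,q,\kappa$, we have $C_{\rm sum}/K\le C_{\rm comp}\le C^*/K$. In particular, for Rayleigh fading,

$$
\boxed{\ \frac{C_{\rm sum}}K\le C_{\rm comp}\le\frac{2C_{\rm sum}}K.\ }
$$

Moreover, let $\Lambda=\min\{1,(\kappa+\log K)/K\}$. There are $c_1,c_2>0$, depending only on $P$, such that

$$
c_1\Lambda\le C_{\rm comp}\le c_2\Lambda\log(2/\Lambda). \tag{3}
$$

So at fixed $P$, the capacity stays bounded away from zero if and only if $\kappa/K$ does. The upper bounds also apply to integer sums and histograms, since these determine the sum modulo $q$.

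### Analog aggregation

Now let the $W_k$ be independent $\mathcal N(0,I_d)$ vectors, with $d$ arbitrary. A scheme has *distortion* $D$ if $\mathbb E\|\hat S-S\|^2\le dD$. Sending nothing gives $D=K$.

**Theorem 2.** Every scheme with distortion $D\le K/8$ satisfies

$$
\frac Md\ge\frac K{4C^*}\log\left(1+\frac1{16D}\right).
$$

For fixed $P$, $\kappa\ge1$ and $1\le D\le K/(8\kappa)$, uncoded repetition achieves $M/d=O(K/(\kappa D))$. This is optimal within a factor $O(\log^2K)$.

**Theorem 3.** Suppose $\kappa=0$ and the receiver does not know the fading. Every scheme with distortion $D$ satisfies

$$
\frac Md\ge\frac{K\log\big(K/(2D)\big)}{4\,\big[1+\log(K+1)+2\log(1+KP)\big]}.
$$

For fixed $P$, any $D\le K/4$ and $d\to\infty$, time division is therefore optimal within a factor $O(\log K)$.

### Communication cost in correlated channels

This is the problem of [1] for the mean. User $k$ holds $s_k\in[0,1]$, and $\bar s=K^{-1}\sum_ks_k$. For every input, the power constraint must hold and the estimate $\hat f$ must satisfy

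$$
\Pr(|\hat f-\bar s|\ge\varepsilon)\le\delta.
$$

We drop (2). The fading vectors $h_1,\dots,h_K\in\mathbb C^M$ and the noise vector $N$ are independent of one another, but each $h_k$ may be arbitrarily correlated in time.

**Theorem 4.** Let $K\ge1200$, let $0<\varepsilon,\delta\le1/25$, and put

$$
Q=\min\{K,\ \varepsilon^{-2}\log(1/\delta)\}.
$$

**(a)** Suppose each $h_k$ is circularly symmetric Gaussian, with any covariance, and is unknown to the receiver. Then $M\ge Q/3456$. This holds at any power and with any noise, including none.

**(b)** Suppose only that $h_k$ and $-h_k$ have the same law, that $\mathbb E|h_{kt}|^2\le1$, and that $N\sim\mathcal{CN}(0,I)$. Then $M\log(1+KP)\ge Q/1728$, even if the receiver knows the fading.

**(c)** In (a), suppose also that $\mathbb E|h_{kt}|^2=1$, $\|\operatorname{Cov}h_k\|\le\beta$ and $N\sim\mathcal{CN}(0,I)$. If $\varepsilon^{-2}\log(1/\delta)\le K$, the communication cost is $\Theta(\varepsilon^{-2}\log(1/\delta))$, with constants depending only on $\beta$ and $P$. Energy detection attains this order. For i.i.d. Rayleigh fading, so does letting one random user transmit alone in each slot.

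## 3. Removing one user

The idea behind Theorems 1 and 2 is that a receiver with a few extra antennas can cancel any chosen user while leaving the law of everyone else's channel exactly unchanged. It can then run the decoder with and without that user's input, and subtract. So it learns every input, although the extra antennas add little capacity.

Statistically equivalent antennas are a familiar device in converses for networks without transmitter channel knowledge [14]. Here we use them to run an arbitrary decoder on altered inputs.

**Lemma 5.** Fix a scheme for (1)–(2) with independent inputs $W=(W_1,\dots,W_K)$. There is an enlarged observation $O$, containing $(Y,h,\Omega)$, with the following properties.

**(i)** For each $k$, one can compute from $O$ coefficients $(\tilde h_{jt})_{j\ne k,\,t\le M}$ and outputs

$$
\tilde Y_t=\sum_{j\ne k}\tilde h_{jt}X_{jt}+\tilde N_t,
$$

where $(\tilde h,\tilde N)$ has the law specified in (2) and is independent of $(W,\Omega)$.

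**(ii)** $\sum_kI(W_k;O)\le MC^*$.

*Proof.* Call the true antenna $0$. Add antennas $a=1,2,\dots$ that hear the same transmissions through independent copies of the fading and noise:

$$
Y_t^{(a)}=\sum_kh_{kt}^{(a)}X_{kt}+N_t^{(a)}.
$$

Let $O$ consist of $\Omega$, all the fading coefficients, and the outputs $Y_t^{(a)}$ for $0\le a\le r_t$. The numbers $r_t$ are chosen below.

**Step 1: cancellation.** Fix $t$ and $k$. For a set of antennas, let $H_j$ be the vector of user $j$'s coefficients on that set at time $t$. We will choose the set, and a unit vector $u$, as measurable functions of user $k$'s coefficients at time $t$ only, so that

$$
u^*H_k=0,\qquad \mu\,u^*\mathbf 1=\mu. \tag{4}
$$

Apply $u^*$ to the outputs of these antennas. User $k$ disappears. Conditionally on user $k$'s coefficients, the new gains $u^*H_j$, $j\ne k$, are independent $\mathcal{CN}(\mu,\sigma^2)$, and the new noise is an independent $\mathcal{CN}(0,1)$. Different times are independent. This gives (i).

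If $\kappa=0$, use antennas $0$ and $1$, and any unit vector $u\perp H_k$. Thus $r_t=1$.

If $\kappa>0$, consider antennas $1,\dots,m$. Let $w$ be the orthogonal projection of $\mathbf 1\in\mathbb C^m$ onto $H_k^\perp$. Let $m_k$ be the least $m\ge3$ for which $\|w\|\ge1$. For this $m$, choose a unit vector $v$ orthogonal to both $\mathbf 1$ and $H_k$. Then

$$
u=\frac w{\|w\|^2}+\sqrt{1-\|w\|^{-2}}\;v
$$

is a unit vector satisfying (4). Set $r_t=\max_km_k$.

**Step 2: the number of antennas when $\kappa>0$.** Fix $m\ge3$ and write $H_k=\bar h\mathbf 1+H_\perp$ with $H_\perp\perp\mathbf 1$. Then

$$
\|w\|^2=\frac{m\|H_\perp\|^2}{\|H_\perp\|^2+m|\bar h|^2}.
$$

Here $\bar h=\mu+\sigma g/\sqrt m$ and $\|H_\perp\|^2=\sigma^2\chi$, where $g\sim\mathcal{CN}(0,1)$ and $\chi\sim\mathrm{Gamma}(m-1,1)$ are independent.

If $\|w\|<1$, then $(m-1)\chi<2m\kappa+2|g|^2$, and so $\chi<3\kappa+|g|^2$. Markov's inequality gives

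$$
\Pr(m_k>m)\le\mathbb E\,e^{(3\kappa+|g|^2-\chi)/2}=3e^{3\kappa/2}(2/3)^m.
$$

Put $m_0=(\log(3K)+3\kappa/2)/\log(3/2)$. A union bound gives $\Pr(r_t>m)\le(2/3)^{m-m_0}$. Hence

$$
\mathbb Er_t\le\lceil m_0\rceil+3\le4\kappa+3\log K+7. \tag{5}
$$

**Step 3: information.** Independence of the inputs gives $\sum_kI(W_k;O)\le I(W;O)$. Put $p_{kt}=\mathbb E|X_{kt}|^2$, so that $\sum_tp_{kt}\le MP$.

Condition on $\Omega$ and the fading, which are independent of $W$. The users' signals are then independent. Bound the joint differential entropy of the outputs by the sum of their Gaussian entropy bounds, subtract the entropy of the noise, and apply Jensen's inequality in $\Omega$. For $\kappa=0$ this gives

$$
I(W;O)\le2\sum_t\mathbb E\log\Big(1+\sum_k|h_{kt}|^2p_{kt}\Big)\le2MC_{\rm sum}.
$$

The last step uses concavity and monotonicity in the powers.

For $\kappa>0$, first replace $Y_t^{(a)}$ by $Y_t^{(a)}-Y_t^{(0)}$ for each $a\ge1$. This map has determinant one, so the same argument gives

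$$
I(W;O)\le\sum_t\mathbb E\Big[\log\Big(1+\sum_k|h^{(0)}_{kt}|^2p_{kt}\Big)+\sum_{a=1}^{r_t}\log\Big(2+\sum_k|h^{(a)}_{kt}-h^{(0)}_{kt}|^2p_{kt}\Big)\Big].
$$

The event $\{r_t\ge a\}$ depends only on antennas $1,\dots,a-1$. It is therefore independent of the $a$th logarithm. Since $\mathbb E|h^{(a)}_{kt}-h^{(0)}_{kt}|^2=2/(1+\kappa)$, Jensen's inequality and (5) give $I(W;O)\le MC^*$. ∎

**Estimating one input.** Let $\hat S$ be the decoder's output on the true antenna. For each $k$, draw an independent copy $W_k'$ of $W_k$ and fresh fading $h_k'$. Run the decoder on the signal

$$
\tilde Y_t+h'_{kt}\,x_{kt}(W_k',\Omega),\qquad t=1,\dots,M,
$$

with coefficients $(\tilde h,h_k')$, and call the result $\hat S_k$. By (i), this is distributed as a true run in which $W_k$ is replaced by $W_k'$. Define

$$
e=\hat S-S,\qquad e_k=\hat S_k-(S-W_k+W_k').
$$

Then $e_k$ has the same law as $e$ and is independent of $W_k$. Moreover,

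$$
T_k:=\hat S-\hat S_k+W_k'=W_k+e-e_k. \tag{6}
$$

Each $T_k$ is computed from $O$ and independent randomness. Data processing and (ii) give

$$
\sum_kI(W_k;T_k)\le MC^*. \tag{7}
$$

## 4. Proofs of Theorems 1 and 2

### Proof of Theorem 1

**Converse.** Suppose the scheme has error probability $p_e$. By (6), $\Pr(T_k\ne W_k)\le2p_e$. Fano's inequality and (7) give

$$
K\big[(1-2p_e)\,n\log q-\log2\big]\le MC^*.
$$

Hence $C_{\rm comp}\le C^*/K$. Revealing all inputs but one also gives the cut-set bound $C_{\rm comp}\le\log(1+P)$.

**Separation.** The capacity region of this multiple-access channel is convex and symmetric, and its maximal sum rate is $C_{\rm sum}$ [17, Ch. 6]. So every user can send its whole input at any rate below $C_{\rm sum}/K$.

**Achievability for $\kappa\ge1$.** We use a scalar version of the dithered construction of [3]. All users employ the same linear code over $\mathbb F_q$. To send a code symbol $c_k$, user $k$ forms

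$$
z_k=(c_k/q+\omega_k)\bmod1\ \in[-\tfrac12,\tfrac12),
$$

where $\omega_k$ is a fresh uniform dither taken from $\Omega$. It transmits $\sqrt{12P}\,z_k$ in $\ell$ consecutive slots. The $z_k$ are independent, uniform and independent of the messages, so the power is $P$.

The receiver averages $\operatorname{Re}Y_t$ over these slots, divides by $\mu\sqrt{12P}$ and subtracts the dithers. Modulo $1$, it obtains $\sum_kc_k/q+\zeta$. The noise $\zeta$ is independent of the messages and i.i.d. across code symbols, with

$$
\mathbb E\zeta^2=\frac{\sigma^2KP+1}{24\,\ell\mu^2P}\le\frac{K/\kappa+2/P}{24\,\ell}.
$$

By Chebyshev's inequality, some $\ell=O(1+K/\kappa)$ gives $\Pr(|\zeta|<1/16)\ge0.9$.

Rounding to a multiple of $1/q$ produces an additive-noise channel on $\mathbb F_q$. With probability at least $0.9$, its noise lies in a fixed set of at most $q/2$ residues: one residue if $q\le8$, and at most $q/8+2$ otherwise. Its capacity is the divergence of the noise from the uniform law. By data processing this is at least $0.9\log1.8+0.1\log0.2>1/3$.

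Linear codes achieve the capacity of additive-noise channels on $\mathbb F_q$ [18, §6.2], and the sum of the codewords encodes $S$. Thus $C_{\rm comp}\ge1/(3\ell)$, which is of order $\min\{1,\kappa/K\}$.

**Proof of (3).** Since $\mathbb E|h_{k1}|^4\le2$, the Paley–Zygmund inequality gives $\Pr(\sum_k|h_{k1}|^2\ge K/2)\ge1/8$. So $C_{\rm sum}\ge\frac18\log(1+KP/2)$. The better of the two schemes gives the lower bound in (3).

For the upper bound, use the cut-set bound if $\Lambda=1$. If $\Lambda<1$, then $K/(1+\kappa)\le(2/\Lambda)^2$. Indeed, $2/\Lambda\ge K/\kappa$ when $\kappa\ge\log K$, and $2/\Lambda\ge K/\log K\ge\sqrt K$ otherwise. Therefore $C^*/K=O(\Lambda\log(2/\Lambda))$. ∎

### Proof of Theorem 2

Put $\alpha_k=\mathbb E\langle e,W_k\rangle/d$. The vectors $W_k/\sqrt d$ are orthonormal in $L^2$, so Bessel's inequality gives $\sum_k\alpha_k^2\le D$. At least $K-4D\ge K/2$ users therefore have $|\alpha_k|\le1/2$.

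For such a user, (6) gives

$$
T_k=(1+\alpha_k)W_k+Z_k,\qquad Z_k=e-e_k-\alpha_kW_k.
$$

Because $e_k$ is independent of $W_k$, the vector $Z_k$ is the component of $e-e_k$ orthogonal to $W_k$. Hence

$$
\mathbb E\|Z_k\|^2\le\mathbb E\|e-e_k\|^2\le4dD.
$$

The best scalar multiple of $T_k$ thus estimates $W_k$ with mean squared error per coordinate at most

$$
\frac{4D}{4D+(1+\alpha_k)^2}\le\Big(1+\frac1{16D}\Big)^{-1}.
$$

The Gaussian rate–distortion bound says that estimating an $\mathcal N(0,I_d)$ vector with error $\Delta$ per coordinate requires mutual information at least $\frac d2\log(1/\Delta)$. Summing over these users and applying (7) proves the lower bound.

For achievability, each user repeats $\sqrt P$ times each coordinate in $\ell$ slots. The receiver averages the real parts and divides by $\mu\sqrt P$. The distortion is

$$
\frac{\sigma^2KP+1}{2\ell\mu^2P}\le\frac{K/\kappa+2/P}{2\ell}.
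$$

So $\ell=O(K/(\kappa D))$ suffices in the stated range. In that range $C^*=O(\kappa\log^2K)$ and $\log(1+\frac1{16D})\ge\frac1{17D}$, which proves the optimality claim. ∎

## 5. Proof of Theorem 3

We show that, once half of the inputs are revealed, the channel output can be simulated from short, separate messages sent by the remaining users.

**Step 1: simulation.** Let $B$ be a uniformly random subset of the users, independent of everything else, and let $A$ be its complement. Reveal $R=(\Omega,B,(W_j)_{j\in B})$. Put

$$
v_t=1+\sum_{j\in B}|X_{jt}|^2,\qquad \lambda_{kt}=|X_{kt}|^2/v_t\quad(k\in A).
$$

Draw independent exponential variables $\tau_1,\dots,\tau_M$ of mean $1$. Given all of the above, draw independent counts $\nu_{kt}\sim\mathrm{Poisson}(\tau_t\lambda_{kt})$. Write $\nu_k=(\nu_{kt})_{t\le M}$.

Given $(W,R)$, the total $\sum_{k\in A}\nu_{kt}$ is geometric on $\{0,1,\dots\}$ with mean $\sum_{k\in A}\lambda_{kt}$. A sum of $1+\sum_{k\in A}\nu_{kt}$ independent exponentials of mean $v_t$ is therefore exponential, with mean

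$$
v_t\Big(1+\sum_{k\in A}\lambda_{kt}\Big)=1+\sum_{k=1}^K|X_{kt}|^2.
$$

This is exactly the conditional law of $|Y_t|^2$. The phase of $Y_t$ is independent and uniform, and different times are conditionally independent. So from $(R,\tau,\nu)$ we can generate an output that has the correct joint law with $(W,\Omega)$. Consequently,

$$
dD\ge\mathbb E\big\|S-\mathbb E[S\mid R,\tau,\nu]\big\|^2.
$$

**Step 2: the errors add.** Given $(R,\tau)$, the pairs $(W_k,\nu_k)$, $k\in A$, are independent, and each $W_k$ is standard Gaussian. The posterior variances of the $W_k$ therefore add.

Let $\mathcal H_k$ be the entropy of $\nu_k$ given the realized value of $(R,\tau)$. The Gaussian rate–distortion bound, followed by Jensen's inequality with $\mathbb E|A|=K/2$, gives

$$
D\ge\mathbb E\sum_{k\in A}e^{-2\mathcal H_k/d}\ge\frac K2\exp\Big(-\frac4{dK}\,\mathbb E\sum_{k\in A}\mathcal H_k\Big). \tag{8}
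$$

**Step 3: the messages are short.** Define a probability mass function by

$$
\pi(0)=\frac K{K+1},\qquad \pi(i)=\frac1{(K+1)\,i(i+1)}\quad(i\ge1).
$$

Entropy is at most cross-entropy with $\pi$. Given $(W,R)$, the count $\nu_{kt}$ is geometric with mean $\lambda_{kt}$. Hence

$$
\mathbb E[-\log\pi(\nu_{kt})\mid W,R]\le\frac1K+\frac{\lambda_{kt}}{1+\lambda_{kt}}\log(K+1)+2\log(1+\lambda_{kt}).
$$

Fix $t$ and condition on the powers $p_k=|X_{kt}|^2$, which are independent of $B$. Write $v(B)=1+\sum_{j\in B}p_j$. Adding $k$ to $B$ is a probability-preserving bijection from the sets without $k$ to the sets with $k$. Thus

$$
\mathbb E_B\sum_{k\notin B}\frac{\lambda_{kt}}{1+\lambda_{kt}}=\mathbb E_B\sum_{k\in B}\frac{p_k}{v(B)}\le1,
$$

$$
\mathbb E_B\sum_{k\notin B}\log(1+\lambda_{kt})=\mathbb E_B\sum_{k\in B}\log\Big(1+\frac{p_k}{v(B\setminus\{k\})}\Big)\le\mathbb E_B\log v(B).
$$

For the last inequality, replace $B\setminus\{k\}$ by $\{j\in B:j<k\}$, after which the sum telescopes.

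Summing over $t$ and using Jensen's inequality and the power constraint, we obtain

$$
\mathbb E\sum_{k\in A}\mathcal H_k\le M\big[1+\log(K+1)+2\log(1+KP)\big].
$$

Together with (8), this proves the lower bound.

**Time division.** The single-user channel with unknown fading has positive capacity. By the source–channel coding theorem, as $d\to\infty$ each user can attain distortion $D/K$ in $O(d\log(K/D))$ slots of its own. With conditional-mean decoding, the users' errors are independent and centered, so the sum has distortion $D$. Finally, $\log(K/D)\le2\log(K/(2D))$ when $D\le K/4$. ∎

## 6. Proof of Theorem 4

An arbitrary encoder restricted to two inputs is affine. Symmetric fading then turns estimation of the mean into estimation of the correlation between two sign vectors. We bound that problem by strong data processing, as Hadar, Liu, Polyanskiy and Shayevitz do for correlation estimation [15].

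We need the following known inequality [16]. Let $U$ be uniform on $\{\pm1\}^m$. Let $\xi_i=U_iW_i$, where the $W_i$ are i.i.d. signs of mean $\theta$, independent of $(U,V)$. Then

$$
I(\xi;V)\le\theta^2I(U;V). \tag{9}
$$

For completeness, here is the proof. The information about a uniform sign with posterior mean $y$ is $\mathbb E\varphi(y)$, where $\varphi(y)=\sum_{j\ge1}y^{2j}/(2j(2j-1))$. Since $\varphi(\theta y)\le\theta^2\varphi(y)$,

$$
I(\xi;V)=\sum_iI(\xi_i;V,\xi_{<i})\le\sum_iI(\xi_i;V,U_{<i})\le\theta^2\sum_iI(U_i;V,U_{<i})=\theta^2I(U;V).
$$

**Step 1: a family of input laws.** Restrict to inputs $s_k=(1+W_k)/2$ with $W_k=\pm1$. Given $\Omega$, user $k$ has two codewords $x_k^\pm$. Write

$$
X_k=c_k+W_kb_k,\qquad c_k=\tfrac12(x_k^++x_k^-),\qquad b_k=\tfrac12(x_k^+-x_k^-).
$$

Give each user an independent uniform label from $\{+,-,*\}$. Users labelled $\pm$ form the set $B$ and hold $W_k=\pm1$. The others form the set $A$ and hold independent signs of mean $\theta$. Call this law $\mathbb P_\theta$, and let $R$ consist of $\Omega$ and the labels.

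For $k\in A$, replace $h_k$ by $\xi_kh_k$, where the $\xi_k$ are fresh uniform signs. By symmetry, the channel law is unchanged. Put $U_k=\xi_kW_k$. With $\circ$ denoting the entrywise product,

$$
Y=\sum_{k\in A}\xi_k\,h_k\circ c_k+Z,\qquad Z=\sum_{k\in A}U_k\,h_k\circ b_k+\sum_{j\in B}h_j\circ X_j+N.
$$

Let $V=(Z,(h_k)_{k\in A})$ in case (a), and $V=(Z,h_1,\dots,h_K)$ in case (b). In both cases, everything the receiver sees is a function of $(R,\xi,V)$.

Given $R$, the vector $U$ is uniform and $(U,V)$ is independent of $(W_k)_{k\in A}$. Neither the law of $(U,V)$ nor that of $\xi$ depends on $\theta$. Under $\mathbb P_0$, the variables $\xi$ and $V$ are independent given $R$. By (9), the laws of $(R,\xi,V)$ therefore satisfy

$$
\mathrm{KL}(\mathbb P_\theta\|\mathbb P_0)=I_\theta(\xi;V\mid R)\le\theta^2J,\qquad J:=I(U;V\mid R). \tag{10}
$$

**Step 2: an accurate scheme makes $J$ large.** Put $\eta=\max\{\varepsilon,\sqrt{2/K}\}$ and $\theta=24\eta\le1$. The $s_k$ are i.i.d., with mean $1/2$ under $\mathbb P_0$ and mean $1/2+4\eta$ under $\mathbb P_\theta$.

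Test between these laws by comparing $\hat f$ with $1/2+2\eta$. By Hoeffding's inequality, each error probability is at most $2\gamma$, where

$$
\gamma=\max\{\delta,e^{-2K\eta^2}\}\le1/25.
$$

The two error probabilities of any test sum to at least $\frac12e^{-\mathrm{KL}}$ [19, Lemma 2.6]. Thus $\mathrm{KL}\ge\log\frac1{8\gamma}\ge\frac13\log\frac1\gamma$. With (10) and $\log(1/\delta)>2$, this gives

$$
J\ge\frac{\min\{\eta^{-2}\log(1/\delta),\ 2K\}}{1728}\ge\frac Q{1728}. \tag{11}
$$

**Step 3: proof of (b).** Given $R$ and the fading, the contribution of $B$ is known. Also $\mathbb E\|b_k\|^2\le MP$. The Gaussian entropy bound and Jensen's inequality give

$$
J\le\sum_t\log\Big(1+\sum_k\mathbb E|b_{kt}|^2\Big)\le M\log(1+KP).
$$

Combine this with (11).

**Step 4: proof of (a).** We show that $J\le2M$. Fix $\Omega$ and put $\Sigma_k^\pm=\operatorname{Cov}(h_k\circ x_k^\pm)$. Given the labels, the users in $B$ contribute Gaussian interference

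$$
G\sim\mathcal{CN}(0,\Gamma),\qquad \Gamma=\sum_{j\in B}\Sigma_j^{W_j}.
$$

The $U_k$ are independent, so $I(U;V)\le\sum_{k\in A}I(U_k;V,N,U_{A\setminus\{k\}})$. The $k$th term equals $I(U_k;U_kw+G\mid w)$, where $w=h_k\circ b_k$.

This term is at most $\log2$. By the Gaussian capacity bound it is also at most

$$
\lim_{\rho\downarrow0}\mathbb E\,w^*(\Gamma+\rho I)^{-1}w.
$$

(The limit is infinite if $w$ leaves the range of $\Gamma$ with positive probability.) Put $\Gamma_\rho=\Gamma+\rho I$. Since $\operatorname{Cov}w\preceq\frac12(\Sigma_k^++\Sigma_k^-)$, monotone convergence gives

$$
J\le\lim_{\rho\downarrow0}\mathbb E\sum_{k\in A}\sum_\pm\min\{1,\operatorname{tr}(\Gamma_\rho^{-1}\Sigma_k^\pm)\}.
$$

For $\Sigma\succeq0$, let $y_i\ge0$ be the eigenvalues of $\Gamma_\rho^{-1}\Sigma$, and let $y=\sum_iy_i$. Then

$$
\operatorname{tr}\big((\Gamma_\rho+\Sigma)^{-1}\Sigma\big)=\sum_i\frac{y_i}{1+y_i}\ge\frac y{1+y}\ge\frac12\min\{1,y\}.
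$$

Changing user $k$'s label from $*$ to $\pm$ preserves the probability of the labelling and turns $\Gamma$ into $\Gamma+\Sigma_k^\pm$. Therefore

$$
\mathbb E\sum_{k\in A}\sum_\pm\operatorname{tr}\big((\Gamma_\rho+\Sigma_k^\pm)^{-1}\Sigma_k^\pm\big)=\mathbb E\sum_{k\in B}\operatorname{tr}(\Gamma_\rho^{-1}\Sigma_k^{W_k})=\mathbb E\operatorname{tr}(\Gamma_\rho^{-1}\Gamma)\le M.
$$

So $J\le2M$, and (11) proves (a).

**Step 5: proof of (c).** The lower bound is (a). For the upper bound, use the energy scheme of [1], in which user $k$ sends $\pm\sqrt{Ps_k}$ in every slot. Given the signs, $Y$ is circularly symmetric Gaussian. Its covariance has trace $M(1+KP\bar s)$ and norm at most $1+\beta KP$.

Thus $\|Y\|^2$ is a sum of $M$ independent exponentials with means at most $1+\beta KP$. By Bernstein's inequality, the estimate $(\|Y\|^2/M-1)/(KP)$ succeeds with

$$
M=O\big((\beta+1/P)^2\,\varepsilon^{-2}\log(1/\delta)\big).
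$$

For i.i.d. Rayleigh fading, let $\Omega$ select one uniformly random user per slot, who alone sends $\sqrt{Ps_k}$. The $|Y_t|^2$ are then i.i.d. with mean $1+P\bar s$. Each is a mixture of exponentials with means at most $1+P$, so Bernstein's inequality gives the same order. Both schemes satisfy a peak power constraint. ∎

## 7. What is not settled

The factor $2$ for Rayleigh fading and the logarithmic gaps remain. When $\kappa=0$, the receiver knows the fading and $d$ is large, Theorem 2 falls short of separation by a factor of about $D$ for $D\gg1$. Theorems 1–3 use memoryless Gaussian uncertainty, and only Theorem 4 covers general correlation in time. None of the results covers feedback or fading that is dependent across users.
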